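\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\So}{\mathfrak{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A continuation principle for periodically perturbed autonomous systems with families of periodic solutions and equilibria on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Leray--Schauder degree of the $T$-periodic problem for
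\[
\dot x=\psi(x)+\e\phi(t,x,\e),\qquad x\in\R^n,
\]
on a bounded open set $W\subset C([0,T],\R^n)$, for small $\e>0$. Kamenskii, Makarenkov and Nistri computed it when $\partial W$ contains finitely many $T$-periodic solutions of $\dot x=\psi(x)$, all of them nondegenerate limit cycles at which the Malkin function does not vanish. We prove a formula that allows $\partial W$ to meet, in an arbitrary way, nondegenerate families of any dimension. These may contain equilibria, resonant or not. We show that this is exactly the class of solutions for which Malkin's condition ensures that the degree is defined. For systems with first integrals the formula holds with no nondegeneracy, provided that the Malkin function is tested on their gradients. When $\partial W$ is smooth, we also determine exactly which zeros of the Malkin function can be allowed on it. As an application, we extend the degree formula of Fabry and Fonda for planar positively homogeneous systems at resonance to any dimension.
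\end{abstract}

\section{Introduction}

Consider the system
\begin{equation}\label{ps}
\dot x=\psi(x)+\e\phi(t,x,\e),
\end{equation}
where $\psi\in C^1(\R^n,\R^n)$ (slightly less will suffice). The perturbation $\phi$ is $T$-periodic and measurable in $t$, continuous in $(x,\e)\in\R^n\times[0,1]$ for almost all $t$, and dominated by an integrable function of $t$ when $x$ is bounded. The $T$-periodic solutions of \eqref{ps} are the fixed points in $C=C([0,T],\R^n)$ of
\[
(Q_\e x)(t)=x(T)+\int_0^t\psi(x(s))\,ds+\e\int_0^t\phi(s,x(s),\e)\,ds .
\]
Let $\So$ be the set of all $T$-periodic solutions, constant or not, of
\begin{equation}\label{np}
\dot x=\psi(x),
\end{equation}
and let $(S_\theta x)(t)=x(t+\theta)$. For a bounded open set $W\subset C$ put $\So_W=\So\cap\partial W$, and let $W\cap\R^n$ be the set of constant functions in $W$. We write $d$ for both the Leray--Schauder and the Brouwer degree. Capietto, Mawhin and Zanolin \cite[Corollary 1]{cmz} proved, for every continuous $\psi$, that
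\begin{equation}\label{cmz}
d(I-Q_0,W)=(-1)^n d(\psi,W\cap\R^n)\qquad\text{if }\So_W=\emptyset .
\end{equation}

If $\So_W\ne\emptyset$, the perturbation matters. For $x\in\So$ let $\A_x$ be the space of $T$-periodic solutions of the adjoint system $\dot z=-\psi'(x(t))^*z$. The \emph{Malkin function} assigns to $x$ the linear functional
\begin{equation}\label{mf}
f^\phi_x(z)=\int_0^T\langle z(t),\phi(t,x(t),0)\rangle\,dt,\qquad z\in\A_x ,
\end{equation}
and \emph{Malkin's condition} is
\begin{equation}\label{mc}
f^\phi_x\ne0\quad\text{for every }x\in\So_W .
\end{equation}
Kamenskii, Makarenkov and Nistri \cite{kmn} assume, besides \eqref{mc}, that $\So_W$ is finite and consists of nonconstant solutions whose multiplier $1$ is algebraically simple. Their main theorem gives, for small $\e>0$,
\begin{equation}\label{kmn}
d(I-Q_\e,W)=(-1)^n d(\psi,W\cap\R^n)-\sum_x(-1)^{\beta(x)}d\big(f_x,(0,\theta_x)\big).
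\end{equation}
The sum is over those $x\in\So_W$ whose shifts $S_\theta x$ enter $W$ and first return to $\partial W$ at some $\theta_x<T$. Here $f_x(\theta)=f^\phi_{S_\theta x}(S_\theta z)$, where $z\in\A_x$ satisfies $\langle z,\dot x\rangle>0$, and $\beta(x)$ counts the real multipliers greater than $1$ with multiplicity.

These assumptions exclude equilibria from $\partial W$. They also exclude every cycle of a Hamiltonian system, every cycle of a system that is positively homogeneous of degree one, and the torus of periodic solutions of two uncoupled oscillators. Our purpose is to cover such cases and to find how far a result like \eqref{kmn} can reach.

Call $x\in\So$ \emph{regular} if it lies in a family with $k=\dim\A_x$ parameters, that is, if some continuous injection of an open ball of $\R^k$ into $\So$ has $x$ in its range. The solution may be constant, and the multiplier $1$ need not be semisimple. Put
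\begin{equation}\label{layer}
\rho(x)=\dist(x,C\setminus W),\qquad W_\delta=\{x:\rho(x)>\delta\},\qquad O_\delta=\{x\in\So:0<\rho(x)<\delta\}.
\end{equation}
In Theorem \ref{main} we prove that if the elements of $\So_W$ are regular and \eqref{mc} holds, then for small $\e>0$
\begin{equation}\label{formula}
d(I-Q_\e,W)=(-1)^n d(\psi+\e\chi,W_\delta\cap\R^n)+\deg\Big(\big(1-\tfrac\rho\delta\big)f^\phi+\tfrac\rho\delta f^\chi,\ O_\delta\Big).
\end{equation}
Here $\delta$ is small and $\chi$ is any autonomous field whose Malkin function has no zero where $\rho=\delta$. That such $\delta$ and $\chi$ exist is part of the theorem. The set $O_\delta$ is a manifold, and the last term counts zeros on it with signs determined by the monodromy matrices. If $\partial W$ contains no equilibrium, the first term is $(-1)^nd(\psi,W\cap\R^n)$. Nothing is assumed about the shape of $\partial W$, or about the solutions away from $\partial W$. Corollaries \ref{cor1} and \ref{cor2} give forms of \eqref{formula} from which $\chi$ and $\delta$ have disappeared. The first contains both \eqref{kmn} and, for small $\e$, Mawhin's formula \cite{maw} for $\psi=0$.

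We then examine the two remaining hypotheses.
\begin{itemize}
\item Regularity cannot be weakened. At every solution that is not regular, \eqref{mc} fails to ensure that the degree is defined (Theorem \ref{sharp}).
\item If \eqref{np} has independent first integrals and $f^\phi_x$, restricted to their gradients, satisfies \eqref{mc}, then \eqref{formula} holds without regularity. The set $\So$ may then be arbitrarily singular. This is the second case of Theorem \ref{main}.
\item For regular solutions and a smooth boundary, Theorem \ref{zeros} replaces \eqref{mc} by a necessary and sufficient condition on $\phi(\cdot,\cdot,0)$.
\end{itemize}

The closest work after \cite{kmn} is that of Makarenkov \cite{mak}. He lets a smooth boundary contain one whole nondegenerate cycle, on which the Malkin function has finitely many zeros, all of nonzero index. Theorem \ref{zeros} develops his idea of asking to which side the perturbed solutions move. Boundaries filled with periodic solutions are treated in \cite{kmn04}. Local bifurcation from regular families goes back to Poincar\'e and Malkin \cite{mal}; for the use of degree in this problem see \cite{dan,blm}. Accordingly, the regular case of our auxiliary Theorem \ref{local} is classical in substance. Degenerate manifolds are studied locally in \cite{cs}. We also borrow the relatedness principle of \cite{kz} and the count of dimensions by isotropy type from equivariant degree theory \cite{imv}. Our degree on singular sets is an elementary version of the localized Euler class, see \cite{bru}.

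Section 2 contains the proof of \eqref{formula} and the analysis of its hypotheses. In Section 3 we deduce existence results, among them one for resonant systems whose forcing is not small.

\section{Main results}

From now on $\psi$ is only locally Lipschitz, unless otherwise stated. Since only bounded sets matter, we modify it outside a large ball so that it is globally Lipschitz. Let $\Omega(t,\xi)$ be the flow of \eqref{np}, and put
\[
F(\xi)=\xi-\Omega(T,\xi),\qquad \iota\xi=\Omega(\cdot,\xi)\in C .
\]
We identify $x\in\So$ with $x(0)$, so that $\So=F^{-1}(0)$ is also a closed subset of $\R^n$.

Whenever $\A_x$ is mentioned, and in particular in the definition of a regular solution, it is understood that $\Omega$ is $C^1$ on $[0,T]\times D$ for some neighborhood $D$ of $x([0,T])$. This is automatic if $\psi\in C^1$. We put $L_x=F'(x(0))$, which is the identity minus the monodromy matrix. The elements of $\A_x$ are the functions
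\begin{equation}\label{adj}
z(t)=\Omega'_\xi(T-t,x(t))^*b,\qquad b\in\ker L_x^* .
\end{equation}
They satisfy $z(0)=z(T)=b$, and $\A_{S_\theta x}=S_\theta\A_x$.

\begin{definition}
We call $z\in\A_x$ \emph{obstructing} if
\[
\langle z(0),F(\xi)\rangle=o(|F(\xi)|)\quad\text{as }\xi\to x(0).
\]
A \emph{Malkin bundle} $Z$ over a relatively open set $N\subset\So$ is a continuous family of subspaces $Z_x\subset\A_x$, $x\in N$, of locally constant dimension, all of whose elements are obstructing.
\end{definition}

Lemma \ref{lem1} will show that the following are Malkin bundles.
\begin{itemize}
\item[(R)] $N$ consists of regular solutions and $Z_x=\A_x$.
\item[(I)] On an open set containing the trajectories of the elements of $N$, system \eqref{np} has $C^1$ first integrals $H_1,\dots,H_k$, $k\ge1$, with independent gradients, and $Z_x$ is spanned by the functions $\nabla H_i(x(\cdot))$.
\end{itemize}

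Fix a Malkin bundle, and let $\Pi(x)$ be the orthogonal projector onto $\{z(0):z\in Z_x\}$. By definition, for $x\in N$ and $\e_j>0$,
\begin{equation}\label{star}
\xi_j\to x(0)\ \text{ and }\ F(\xi_j)/\e_j\to v\qquad\text{imply}\qquad\Pi(x)v=0 .
\end{equation}
A \emph{section} $h$ is a continuous family of linear functionals $h_x$ on $Z_x$. The Malkin function, which we now always restrict to $Z_x$, is an example. A continuous map $g:\R^n\to\R^n$ \emph{represents} $h$ on a set if $h_x(z)=\langle z(0),g(x(0))\rangle$ there. On a compact set every section has a representative, by Tietze's theorem.

Let $O\subset\So$ be relatively open with compact closure in $N$. Let $h$ be a section on $\overline O$ without zeros on $\overline O\setminus O$, represented by $g$. Extend $\Pi$ from $\overline O$ to a continuous family of orthogonal projectors on a neighborhood $D\subset\R^n$. (Extend it as a symmetric matrix and take the spectral projector of the eigenvalues above $1/2$.) Since the elements of $Z_x$ are obstructing, we can shrink $D$ so that
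\begin{equation}\label{half}
|\Pi F|\le\tfrac12|F|\quad\text{on }D .
\end{equation}
Take a bounded open neighborhood $V$ of the zero set of $h$ with $\overline V\subset D$ and $\overline V\cap\So\subset O$. By \eqref{half}, the zeros in $\overline V$ of
\[
\Theta=(I-\Pi)F-\Pi g
\]
are exactly the zeros of $h$. We define
\[
\deg(h,O)=d(\Theta,V).
\]

\begin{theorem}\label{local}
Let $Z$ be a Malkin bundle over $N$.

\noindent 1) The integer $\deg(h,O)$ does not depend on the choices made. It is additive, and invariant under homotopies without zeros on $\overline O\setminus O$. Let $U\subset\R^n$ be bounded and open with $\overline U\cap\So\subset N$, and let $g$ represent on $\overline U\cap\So$ a section $h$ without zeros on $\partial U\cap\So$. Then
\[
d(F-\e g,U)=\deg(h,U\cap\So)\quad\text{for small }\e>0 .
\]

\noindent 2) Let $N$ be a connected oriented $C^1$ submanifold of $\R^n$ of dimension $k\ge1$, and let $Z$ have a continuous basis $z_1,\dots,z_k$. Then there is an integer $\sigma$ such that, for all $h$ and $O$,
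\[
\deg(h,O)=\sigma\,d(m,O),\qquad\text{where } m=(h(z_1),\dots,h(z_k)):\overline O\to\R^k .
\]

\noindent 3) Assume in addition that we are in case {\rm(R)}, and fix $x\in N$. Let the columns of $\sY$ be a positive basis of the tangent space $\ker L_x$, and let $\sZ$ have the columns $z_i(0)$. Then
\begin{equation}\label{sigma}
\sigma=\sign\det(L_x-\sZ\sY^*)=\pm1 .
\end{equation}
If $\sZ^*\sY$ is invertible, that is, if the multiplier $1$ is semisimple, then
\begin{equation}\label{sigma2}
\sigma=(-1)^{k+\beta(x)}\sign\det(\sZ^*\sY).
\end{equation}
\end{theorem}

We first establish two lemmas.

\begin{lemma}\label{lem1}
A solution $x$ is regular if and only if every element of $\A_x$ is obstructing. In this case, near $x(0)$ the set $\So$ is a $C^1$ manifold of dimension $\dim\A_x$ and
\begin{equation}\label{dist}
\dist(\xi,\So)\le c\,|F(\xi)| .
\end{equation}
The regular solutions form a relatively open shift invariant subset of $\So$. Both {\rm(R)} and {\rm(I)} define Malkin bundles.
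\end{lemma}

\begin{proof}
Let $k=\dim\A_x$ and let $P$ be the orthogonal projector onto $\ker L_x^*$. The map $(I-P)F$, with values in the range of $L_x$, is a submersion at $x(0)$. So near $x(0)$ its zero set $M\supset\So$ is a $C^1$ manifold of dimension $k$, and $\dist(\xi,M)\le c|F(\xi)|$. By invariance of domain, $x$ is regular if and only if $\So=M$ near $x(0)$.

Suppose this holds, and let $\eta\in M$ be nearest to $\xi$. Since $PL_x=0$ and $F$ is $C^1$,
\[
PF(\xi)=P\big(F(\xi)-F(\eta)\big)=o(|\xi-\eta|)=o(|F(\xi)|).
\]
Conversely, if $PF=o(|F|)$, then on $M$ we have $F=PF=o(|F|)$, so $F=0$ on $M$ near $x(0)$.

If $x$ is regular and $y\in\So$ is close to $x$, then $\ker L_y$ contains the tangent space of $M$ and has dimension at most $k$. Hence $y$ is regular, $L_y$ has constant rank, and $\A_y$ depends continuously on $y$. Shifts are homeomorphisms of $\So$ that preserve $\dim\A_x$, so they preserve regularity.

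Finally, let $H$ be a first integral. Differentiating $H(\Omega(T-t,\xi))=H(\xi)$ shows that $\nabla H(x(\cdot))\in\A_x$. This solution is obstructing because
\[
0=H(\xi)-H(\Omega(T,\xi))=\langle\nabla H(x(0))+o(1),F(\xi)\rangle .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Let $Z$ be a Malkin bundle over $N$.

\noindent a) If $T$-periodic solutions $x_j$ of \eqref{ps} with $\e=\e_j\to0^+$ converge to $x\in N$, then $F(x_j(0))=O(\e_j)$ and $f^\phi_x=0$.

\noindent b) Let $\So_W\subset N$, assume \eqref{mc}, and let $g$ represent $f^\phi$ on $\So_W$. Then for small $\e>0$ both sides of the following equality are defined, and
\[
d(I-Q_\e,W)=d(F-\e g,\iota^{-1}W).
\]
\end{lemma}

\begin{proof}
Let $\dot y=\psi(y)+q(t)$, with $y$ uniformly close to $x\in N$. Differentiating $\Omega(T-t,y(t))$ and using $\partial_t\Omega=\Omega'_\xi\psi$, we obtain
\begin{equation}\label{voc}
F(y(0))=y(0)-y(T)+\int_0^T\Omega'_\xi(T-t,y(t))\,q(t)\,dt .
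\end{equation}
In case a) this gives, by dominated convergence,
\[
\frac{F(x_j(0))}{\e_j}\to v_x:=\int_0^T\Omega'_\xi(T-t,x(t))\,\phi(t,x(t),0)\,dt .
\]
By \eqref{adj}, $\langle z(0),v_x\rangle=f^\phi_x(z)$. So a) follows from \eqref{star}.

For b), consider for $\lambda\in[0,1]$ the operators
\[
x\mapsto x(T)+\e(1-\lambda)g(x(0))+\int_0^t\psi(x(s))\,ds+\e\lambda\int_0^t\phi(s,x(s),\e)\,ds .
\]
Suppose they have fixed points $x_j\in\partial W$ with $\e_j\to0^+$ and $\lambda_j\to\lambda$. By Ascoli's theorem we may assume that $x_j\to x\in\So_W$. By \eqref{voc},
\[
F(x_j(0))/\e_j\to(1-\lambda)g(x(0))+\lambda v_x .
\]
Then \eqref{star} gives $f^\phi_x=0$, contrary to \eqref{mc}. So for small $\e$ we may replace $Q_\e$ by the operator with $\lambda=0$.

Put $c(x)=x(T)+\e g(x(0))$. For $\tau\in[0,T]$ let
\[
(G_\tau x)(t)=\Omega\big(\min(t,\tau),c(x)\big)+\int_{\min(t,\tau)}^t\psi(x(s))\,ds .
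\]
This completely continuous homotopy starts at the operator with $\lambda=0$ and ends at $\iota\circ c$. For every $\tau$ its fixed points are the solutions of $x=\iota c(x)$, so none lies on $\partial W$. By the commutativity of the fixed point index,
\[
d(I-\iota\circ c,W)=d(I-c\circ\iota,\iota^{-1}W),
\]
and $I-c\circ\iota=F-\e g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
1) On $\overline V$ consider the homotopy
\[
(I-\Pi)(F-\lambda\e g)+\Pi(\lambda F-\e g),\qquad\lambda\in[0,1].
\]
Suppose it vanishes at $\xi_j\in\partial V$ with $\e_j\to0^+$. The two terms are orthogonal, so both vanish. The first term and \eqref{half} give $F(\xi_j)=O(\e_j)$. Hence, along a subsequence, $\xi_j\to\xi\in\partial V\cap O$ and $F(\xi_j)/\e_j$ converges. The second term and \eqref{star} give $\Pi(\xi)g(\xi)=0$. This is impossible, since the zeros of $h$ lie in $V$. Thus for small $\e$
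\[
d(F-\e g,V)=d\big((I-\Pi)F-\e\Pi g,V\big)=d(\Theta,V).
\]
The last equality holds because the zeros of the middle field do not depend on $\e>0$.

The left side does not involve the extension of $\Pi$. Independence of $V$ and $g$, additivity and homotopy invariance follow from the properties of $d(\Theta,V)$. Finally, given $U$, choose $V\subset U$. By \eqref{star}, for small $\e$ all zeros of $F-\e g$ in $\overline U$ lie in $V$.

2) By approximation and Sard's theorem we may assume that $m$ is $C^1$ and has finitely many zeros, all nondegenerate. For $x\in N$ take a positive chart $a$ with $a(x)=0$. Let $\sigma(x)$ be the degree, on a small neighborhood of $x$, of the section with components $a$.

Extend the matrix $\sZ=(z_1(0),\dots,z_k(0))$ continuously to a neighborhood of $x(0)$ in $\R^n$, and put $\widehat\sZ=\sZ(\sZ^*\sZ)^{-1}$. We may take $\Pi=\widehat\sZ\sZ^*$, and $g=\widehat\sZ m$ with $m$ extended continuously. If $x$ is a nondegenerate zero of $m$, with Jacobian matrix $A$ in the chart, then near $x$ the map $m$ is linearly homotopic to $Aa$. Passing from $a$ to $Aa$ multiplies $\Theta$ by the matrix $I-\Pi+\widehat\sZ A\sZ^*$, whose determinant is $\det A$. So $x$ contributes $\sigma(x)\sign\det A$.

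In particular, $\sigma(x)$ does not depend on the positive chart. The homotopy $a-\lambda a(y)$, with $y$ near $x$, shows that it is locally constant. Hence it is constant, and 2) follows by additivity.

3) Extend $a$ to a $C^1$ map near $x(0)$. Both $F$ and $a$ vanish at $x(0)$. Therefore $\Theta=(I-\Pi)F-\widehat\sZ a$ is differentiable there, with derivative $L_x-\widehat\sZ a'$, and $\det(a'\sY)>0$.

Let the columns of $E$ be a basis of a complement of $\ker L_x$. For any $k\times n$ matrix $B$, the map $L_x-\sZ B$ is block triangular in the bases $(\sY,E)$ and $(\sZ,L_xE)$, and
\begin{equation}\label{det}
\det(L_x-\sZ B)=(-1)^k\det(B\sY)\,\frac{\det(\sZ,L_xE)}{\det(\sY,E)} .
\end{equation}
The factor $\det(B\sY)$ is positive both for $B=(\sZ^*\sZ)^{-1}a'$ and for $B=\sY^*$. This proves \eqref{sigma}.

In the semisimple case let $E$ span the range of $L_x$. The determinant of $L_x$ on this range has sign $(-1)^{\beta(x)}$, and $\sY=\sZ(\sZ^*\sZ)^{-1}\sZ^*\sY$ modulo this range. So \eqref{det} gives \eqref{sigma2}.
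\end{proof}

We return to the set $W$ and the notation \eqref{layer}. The compact sets
\[
K_\delta=\{x\in\So\cap\overline W:\rho(x)\le\delta\}
\]
decrease to $\So_W$ as $\delta\to0$. We call $(\chi,\delta)$ a \emph{reference pair} if $\delta>0$, $K_\delta\subset N$, the field $\chi:\R^n\to\R^n$ is continuous, and $f^\chi_x\ne0$ for every $x\in\So$ with $\rho(x)=\delta$. This notion does not involve $\phi$.

\begin{theorem}\label{main}
Let $W\subset C$ be bounded and open, and let $Z$ be a Malkin bundle over $N\supset\So_W$.

\noindent 1) In cases {\rm(R)} and {\rm(I)} there are reference pairs with arbitrarily small $\delta$.

\noindent 2) Assume \eqref{mc} and let $(\chi,\delta)$ be any reference pair. Then for small $\e>0$ the three degrees in \eqref{formula} are defined, and \eqref{formula} holds.

\noindent 3) If moreover $K_\delta$ contains no equilibrium, then the first term on the right of \eqref{formula} equals $(-1)^nd(\psi,W\cap\R^n)$.
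\end{theorem}

\begin{proof}
We begin with 2). On $K_\delta$ consider the section $h=(1-\rho/\delta)f^\phi+(\rho/\delta)f^\chi$, and let $g$ represent it. Then $g$ represents $f^\phi$ on $\So_W$ and $f^\chi$ on $\So\cap\{\rho=\delta\}\supset\So_{W_\delta}$. Lemma \ref{lem2} gives
\[
d(I-Q_\e,W)=d(F-\e g,\iota^{-1}W).
\]
Apply the same lemma to the set $W_\delta$ and the perturbation $\chi$. The perturbed system $\dot x=\psi(x)+\e\chi(x)$ is autonomous, so \eqref{cmz} applies to it, and
\[
(-1)^nd(\psi+\e\chi,W_\delta\cap\R^n)=d(F-\e g,\iota^{-1}W_\delta).
\]
By \eqref{star}, for small $\e$ the field $F-\e g$ has no zero $\xi$ with $\rho(\iota\xi)=\delta$. Hence the difference of the two right sides is $d(F-\e g,U)$, where $U=\{\xi:0<\rho(\iota\xi)<\delta\}$. By Theorem \ref{local} this is $\deg(h,O_\delta)$, which proves 2).

Under the assumption of 3), $\psi$ does not vanish at the constants in $\overline W\setminus W_\delta$. So 3) follows by continuity and excision.

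It remains to prove 1). Let $\delta$ be so small that $K_\delta\subset N$. In case (I), take $\chi=\nabla H_1$ along the trajectories of $K_\delta$. Then $f^\chi_x(\nabla H_1(x(\cdot)))>0$. In case (R) we may take for $N$ the set of all regular solutions. We show in three steps that a field $\chi$ exists for all but countably many such $\delta$.

\emph{Step 1: reduction to a shift invariant choice of adjoint solutions.} Let $K\subset N$ be the compact set of all shifts of the solutions with $\rho=\delta$. Let $\Gamma$ be the Banach space of continuous maps $K\ni x\mapsto z_x\in\A_x$ such that $z_{S_\theta x}=S_\theta z_x$. It is enough to find $z\in\Gamma$ without zeros. Indeed, define $\chi(x(0))=z_x(0)$ for $x\in K$, and extend $\chi$ continuously to $\R^n$. Then $\chi(x(t))=z_x(t)$, so
\begin{equation}\label{pos}
f^\chi_x(z_x)=\int_0^T|z_x(t)|^2dt>0 .
\end{equation}

\emph{Step 2: a count of dimensions.} For a closed subgroup $G$ of $\R/T\Z$, let $N^G$ and $\A_x^G$ consist of the elements of $N$ and $\A_x$ that are fixed by $G$. Over $N^G$ the spaces $\A_x^G$ are the ranges of the continuous projector given by averaging over $G$. So they form a vector bundle.

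Let $x\in N$ have isotropy group $G$, and let $l=\dim\A_x^G$. If $x$ is not constant, let $\tau$ be its least period. If $x$ is constant, then $\Omega'_\xi(t,x)={\rm e}^{tA}$ for some matrix $A$, and we take $\tau\in(0,T]$ so small that $\ker(I-{\rm e}^{\tau A})=\ker A$. In both cases the map $\xi\mapsto\xi-\Omega(\tau,\xi)$ vanishes on $N^G$. The kernel of the transpose of its derivative at $x(0)$ is $\{z(0):z\in\A_x^G\}$, so the kernel of the derivative also has dimension $l$. By the implicit function theorem, the orthogonal projection $\pi_x$ onto the latter kernel, which we identify with $\R^l$, is injective on a neighborhood $N_x$ of $x$ in $N^G$. We take $N_x$ so small that $\A^G$ is trivial over it.

Cover the regular equilibria by countably many such sets $N_x$. For each of them, the sets $\pi_x(N_x\cap\{\rho=\delta\})$ are disjoint for different $\delta$. So only countably many values of $\delta$ produce a set with nonempty interior in $\R^l$, and we discard these values. The equilibria in $K$ all satisfy $\rho=\delta$. They are therefore covered by compact sets $D$ of equilibria in $K$, each homeomorphic to a nowhere dense subset of the corresponding $\R^l$.

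If $x\in K$ is not constant, let $D$ be the intersection of $K\cap N^G$ with a small closed disc centered at $x(0)$ and orthogonal to $\dot x(0)$. The vector $\dot x(0)$ lies in the range of $\pi_x$. Hence $\pi_x(D)$ lies in a hyperplane of $\R^l$ and is again nowhere dense. The flow is transversal to the disc, so the shifts of $D$ cover a neighborhood of $x$ in $K\cap N^G$. Moreover, if $y$ and $S_\theta y$ both lie in $D$, then $\theta\in G$. Indeed, $\theta$ is close to $G$ when the disc is small, and transversality excludes returns after a short nonzero time.

There are countably many closed subgroups. Thus $K$ is covered by the shifts of countably many of the sets $D$.

\emph{Step 3: Baire's theorem.} For each $D$, the elements of $\Gamma$ without zeros on $D$ form an open set. It suffices to show that this set is dense.

The restriction of $z\in\Gamma$ to $D$ has values in $\A^G$. It may thus be viewed as a map from a compact nowhere dense subset of $\R^l$ to $\R^l$. Approximate this map by a smooth one with finitely many zeros in a large ball, and translate the argument slightly so that these zeros miss the set. We obtain an arbitrarily small $w_y\in\A^G_y$, continuous in $y\in D$, such that $z+w$ has no zero on $D$.

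The rule $w_{S_\theta y}=S_\theta w_y$ extends $w$ to the shifts of $D$. It is consistent by Step 2, and the extension is continuous by compactness. Next extend $w$ to $K$, by applying Tietze's theorem to $w_y(0)$ and projecting onto $\ker L_y^*$. Finally replace $w_y$ by
\[
\frac1T\int_0^TS_{-\theta}\,w_{S_\theta y}\,d\theta .
\]
The result belongs to $\Gamma$ and agrees with $w$ on $D$. Its norm is at most a fixed multiple of the norm of $w$ on $D$. This proves density.
\end{proof}

Part 1) is claimed only for the bundles (R) and (I). We now eliminate the reference pair in two situations. Let $\bar\phi(\xi)=\frac1T\int_0^T\phi(t,\xi,0)\,dt$.

\begin{corollary}\label{cor1}
Suppose that each $x\in\So_W$ is either nonconstant with $\dim\A_x=1$, or a regular equilibrium for which $\A_x$ consists of constants. Assume \eqref{mc} with $Z_x=\A_x$. Then the nonconstant elements of $\So_W$ lie on finitely many cycles $x_j$, with least periods $T_j$, and for small $\e>0$
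\[
d(I-Q_\e,W)=(-1)^nd(\psi+\e\bar\phi,W\cap\R^n)+\sum_j\sigma_j\,d(f_j,I_j).
\]
Here $z_j$ spans $\A_{x_j}$, $f_j(\theta)=f^\phi_{S_\theta x_j}(S_\theta z_j)$, and
\[
I_j=\{\theta\in\R/T_j\Z:S_\theta x_j\in W\},\qquad \sigma_j=\sign\det\big(L_{x_j}-z_j(0)\dot x_j(0)^*\big).
\]
\end{corollary}

\begin{proof}
A solution of the first kind is regular, because it lies in the family of its shifts. By Lemma \ref{lem1} its cycle is open in $\So$. Next, $F(\xi)=-B(\xi)\psi(\xi)$ with $B(\xi)=\int_0^T\Omega'_\xi(t,\xi)\,dt$. At an equilibrium $x$, the matrix $B$ is invertible exactly when $\A_x$ consists of constants. So the equilibria of the second kind also form an open subset of $\So$. By compactness, only finitely many cycles meet $\partial W$.

The matrix $I-\Omega'_\xi(T_j,x_j(0))$ is singular, so $z_j$ has period $T_j$. Choose $\chi$ with $\chi(x_j(t))=z_j(t)$, and with $\chi=\bar\phi$ outside a compact neighborhood of these cycles on which $\psi\ne0$. At the equilibria in $K_\delta$ we have $f^\chi=f^\phi\ne0$ when $\delta$ is small. So these equilibria contribute nothing to the last term of \eqref{formula}, and $f^\chi\neq0$ on all of $K_\delta$.

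On the $j$th cycle the component of $f^\chi$ is a positive constant. Extend $h$ by this constant to the part of $I_j$ where $\rho\ge\delta$. The extension equals $f_j$ on $\partial I_j$, so by Theorem \ref{local} the cycle contributes $\sigma_jd(f_j,I_j)$.

By Lemma \ref{lem2} a), applied to $\chi$, the field $\psi+\e\chi$ has no zero among the constants in $\overline W\setminus W_\delta$ for small $\e$. Hence $W_\delta$ may be replaced by $W$ in the first term. Finally $\chi$ may be replaced by $\bar\phi$, since they agree near the zeros of $\psi$.
\end{proof}

Under the assumptions of \cite{kmn}, decomposing $I_j$ into arcs and using \eqref{sigma2} gives \eqref{kmn}. (An arc whose endpoints coincide contributes zero.) For $\psi=0$ we obtain Mawhin's formula $d(I-Q_\e,W)=d(-\bar\phi,W\cap\R^n)$.

\begin{corollary}\label{cor2}
Let $Z$ be a Malkin bundle over $N\supset\So_W$, where $N$ is a shift invariant oriented $C^1$ manifold of dimension $k\ge2$ without equilibria. Suppose that $Z$ has a continuous basis $z_{1,x},\dots,z_{k,x}$ with $z_{i,S_\theta x}=S_\theta z_{i,x}$, and that $N\cap\overline W$ is a $k$-dimensional $C^1$ submanifold with boundary $\So_W$. Assume \eqref{mc}, and let $m=(f^\phi(z_1),\dots,f^\phi(z_k))$. Then for small $\e>0$
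\[
d(I-Q_\e,W)=(-1)^nd(\psi,W\cap\R^n)+\sum_\Sigma\sigma(\Sigma)\,w(\Sigma).
\]
The sum is over the components $\Sigma$ of $\So_W$, with the boundary orientation. Here $w(\Sigma)$ is the degree of $m/|m|:\Sigma\to S^{k-1}$, and $\sigma(\Sigma)$ is the integer of Theorem \ref{local} for the component of $N$ containing $\Sigma$.
\end{corollary}

\begin{proof}
Take $\delta$ small and put $\chi(x(0))=z_{1,x}(0)$ on the shifts of $K_\delta$. By \eqref{pos}, the first component of $f^\chi$ is positive. So $(\chi,\delta)$ is a reference pair, and in the last term of \eqref{formula} we may deform the components of $f^\chi$ to the constant vector $e_1=(1,0,\dots,0)$.

Extend the resulting map by $e_1$ to the rest of $N\cap\overline W$. Compute its degree on a compact submanifold with boundary that is a neighborhood of $K_\delta$ in $N\cap\overline W$. Each $\Sigma$ contributes $w(\Sigma)$. On the other boundary components the map is constant, so they contribute zero because $k\ge2$. Now apply Theorem \ref{local} on each component of $N$.
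\end{proof}

The next result shows that the hypothesis on the unperturbed system is the weakest possible for a condition of the form \eqref{mc}.

\begin{theorem}\label{sharp}
Let $\psi\in C^1$ and $x\in\So$. Let $z\in\A_x$ be not obstructing; such a $z$ exists whenever $x$ is not regular. Then there are a perturbation $\phi$ with $\int_0^T\langle z(t),\phi(t,x(t),0)\rangle dt\ne0$ and a bounded open set $W$ with $\So_W=\{x\}$ such that $d(I-Q_\e,W)$ is undefined along a sequence $\e\to0^+$.
\end{theorem}

\begin{proof}
There are $\xi_j\to x(0)$ such that $\e_j=|F(\xi_j)|$ decreases strictly to $0$ and $F(\xi_j)/\e_j\to v$, with $\langle z(0),v\rangle\ne0$. Put
\[
x_j(t)=\Omega(t,\xi_j)+\frac tTF(\xi_j),\qquad q_j=\frac{\dot x_j-\psi(x_j)}{\e_j}.
\]
Then $x_j(0)=x_j(T)$ and $x_j\to x$. Moreover, $q_j$ converges uniformly to $q_0(t)=\big(v-t\,\psi'(x(t))v\big)/T$, and
\[
\int_0^T\langle z,q_0\rangle\,dt=\int_0^T\frac{d}{dt}\Big\langle z(t),\frac tTv\Big\rangle dt=\langle z(0),v\rangle\ne0 .
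\]
Let $\phi=\phi(t,\e)$ be equal to $q_j$ at $\e_j$ and to $q_0$ at $0$, affine between consecutive $\e_j$, and constant for $\e\ge\e_1$. Then $Q_{\e_j}x_j=x_j$.

The $x_j$ are distinct and do not belong to $\So$. Choose open balls $B_j$ with $x_j\in\partial B_j$ and radii tending to $0$, whose closures are pairwise disjoint and miss $\So$. Their union is the required set $W$.
\end{proof}

Thus \eqref{mc}, with $Z_x=\A_x$, ensures that the degree is defined for all $W$ and $\phi$ and all small $\e>0$ if and only if every $T$-periodic solution of \eqref{np} is regular.

We turn to condition \eqref{mc} itself. Let $\psi\in C^1$, let the elements of $\So_W$ be regular, and take $Z_x=\A_x$. Suppose that, in a neighborhood of $\So_W$ in $C$,
\begin{equation}\label{smooth}
W=\{r<0\},\qquad\partial W=\{r=0\},
\end{equation}
where $r$ is a $C^1$ functional and $r'(x)$ does not vanish identically on the $T$-periodic functions. If $x\in\So_W$ and $f^\phi_x=0$, then by the Fredholm alternative the $T$-periodic solutions of
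\[
\dot y=\psi'(x(t))y+\phi(t,x(t),0)
\]
form a nonempty affine space $\mathcal Y_x$. We call such an $x$ an \emph{inner zero} if $r\le0$ on $\So$ near $x$ and $r'(x)y<0$ for all $y\in\mathcal Y_x$. We call it an \emph{outer zero} if both inequalities are reversed. Let $E_-$ and $E_+$ be the sets of inner and outer zeros, and let $B_\eta(E_\pm)$ be their open $\eta$-neighborhoods in $C$.

\begin{theorem}\label{zeros}
In this setting the following are equivalent.

\noindent (i) Every zero of $f^\phi$ on $\So_W$ is inner or outer.

\noindent (ii) For every perturbation that agrees with $\phi$ at $\e=0$, the degree $d(I-Q_\e,W)$ is defined for all small $\e>0$.

\noindent If they hold and $\eta>0$ is small, then Theorem \ref{main} applies to
\[
W^\sharp=\big(W\cup B_\eta(E_-)\big)\setminus\overline{B_\eta(E_+)},
\]
and $d(I-Q_\e,W)=d(I-Q_\e,W^\sharp)$ for small $\e>0$.
\end{theorem}

\begin{proof}
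Assume (i). If $r|_\So$ has a local extremum at a regular $x$, then $r'(x)$ vanishes on the periodic solutions of the linearized system, which form the tangent space of $\So$. So $r'(x)y$ does not depend on $y\in\mathcal Y_x$. As $L_x$ has locally constant rank, $y\in\mathcal Y_x$ can be chosen continuously in $x$. Hence $E_-$ and $E_+$ are open in the compact set of zeros of $f^\phi$ on $\So_W$, and therefore both are compact.

Choose $\eta$ so that the sets $X_\pm=\overline{B_\eta(E_\pm)}$ are disjoint and lie where \eqref{smooth} holds, and so that the elements of $\So\cap X_\pm$ are regular and satisfy $\pm r\ge0$. Put $X=\partial W\cup X_-\cup X_+$. Every zero $x\in\So\cap X$ of $f^\phi$ satisfies one of
\begin{equation}\label{four}
x\in E_-,\qquad x\in E_+,\qquad x\in W\cap W^\sharp,\qquad x\notin\overline W\cup\overline{W^\sharp}.
\end{equation}
In none of these cases is $x$ on $\partial W^\sharp$. Since $\partial W^\sharp\subset X$, condition \eqref{mc} holds for $W^\sharp$.

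Take any perturbation that agrees with $\phi$ at $\e=0$. Let $x_j\to x$ be $T$-periodic solutions with $\e_j\to0^+$. We claim that for large $j$ either $x_j\in W\cap W^\sharp$ or $x_j\notin\overline W\cup\overline{W^\sharp}$. By compactness and excision, this gives (ii) and the equality of the degrees.

The claim is clear if $x\notin X$. If $x\in X$, then $f^\phi_x=0$ by Lemma \ref{lem2}, and only the first two cases of \eqref{four} need an argument. Let $x\in E_-$. By \eqref{dist} and Lemma \ref{lem2} there are $u_j\in\So$ with $|x_j(0)-u_j(0)|=O(\e_j)$. The periodic functions $y_j=(x_j-u_j)/\e_j$ have bounded initial values. They solve linear systems whose matrices converge uniformly to $\psi'(x(t))$ and whose free terms converge in $L^1$ to $\phi(t,x(t),0)$. So they form a relatively compact sequence with all limit points in $\mathcal Y_x$. Therefore
\[
r(x_j)=r(u_j)+\e_j\big(r'(x)y_j+o(1)\big)<0
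\]
for large $j$, and $x_j\in W\cap W^\sharp$. For $x\in E_+$ the signs are reversed. This proves the claim.

Conversely, let $x\in\So_W$ be a zero that is neither inner nor outer. Then there are $y\in\mathcal Y_x$, $u_j\to x$ in $\So$ and $\e_j\to0^+$ with
\[
r(u_j)+\e_jr'(x)y=0 .
\]
Indeed, if $r'(x)y=0$ for some $y\in\mathcal Y_x$, take $u_j=x$. Otherwise $r'(x)y$ is a constant $c\ne0$ on $\mathcal Y_x$. Then there are $u_j\to x$ in $\So$ with $c\,r(u_j)<0$, and we take $\e_j=-r(u_j)/c$.

Choose a smooth periodic function $v$ with $r'(x)v=1$. Then $r(u_j+\e_j(y+sv))=\e_j(s+o(1))$, uniformly for $|s|\le1$. So there are $s_j\to0$ such that $x_j=u_j+\e_j(y+s_jv)\in\partial W$. By the equation for $y$,
\[
q_j=\frac{\dot x_j-\psi(x_j)}{\e_j}-\phi(\cdot,x_j,\e_j)\to0\quad\text{in }L^1 .
\]
Pass to a subsequence for which $\e_j$ decreases strictly and $\sum\|q_j\|_{L^1}<\infty$. Define $q(t,\e)$ by interpolating the $q_j$ as in the proof of Theorem \ref{sharp}, with $q(t,0)=0$. This function is dominated by $\sum|q_j|$ and is continuous in $\e$ for almost all $t$. The perturbation $\phi+q$ has the periodic solutions $x_j\in\partial W$ at $\e=\e_j$, so (ii) fails.
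\end{proof}

\section{Existence of $T$-periodic solutions}

The solution property and the homotopy invariance of the degree turn Theorem \ref{main} into the following continuation principle.

\begin{theorem}\label{cont}
Under the assumptions of Theorem \ref{main} 2), suppose that the right side of \eqref{formula} is nonzero for small $\e>0$. Then \eqref{ps} has a $T$-periodic solution in $W$ for small $\e>0$. If it has none on $\partial W$ for $0<\e<1$, then it has one in $\overline W$ for every $\e\in(0,1]$.
\end{theorem}

\begin{remark}
In case (I), suppose that $\int_0^T\langle\nabla H_1(x),\phi(t,x,0)\rangle dt>0$ on $\So_W$. For $\chi=\nabla H_1$ and small $\delta$, the section in \eqref{formula} has no zeros. If $\partial W$ contains no equilibrium, the degree therefore keeps the value in \eqref{cmz}, however degenerate $\So_W$ may be.
\end{remark}

We now apply the results to
\begin{equation}\label{hom}
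\dot x=\psi(x)+p(t,x),
\end{equation}
where $\psi$ is Lipschitz, $\psi(s\xi)=s\psi(\xi)$ for $s>0$, and $\psi(\xi)\ne0$ for $\xi\ne0$. The forcing $p$ is a $T$-periodic Carath\'eodory function with $|p(t,\xi)|\le b(t)$, $b\in L^1$, and it need not be small. We assume that for almost all $t$
\[
p(t,s\xi)\to p_\infty(t,\xi)\quad\text{as }s\to+\infty,\text{ uniformly on compact subsets of }\R^n\setminus\{0\}.
\]
Let $Q$ be the integral operator of \eqref{hom}, let $B_R$ be the ball of radius $R$ about $0$ in $C$, and let $B$ be the unit ball of $\R^n$.

At resonance \eqref{np} has a nonzero $T$-periodic solution $x$, and hence the two-dimensional cone $\{sS_\theta x:s>0,\ \theta\in\R\}$ of such solutions. So neither \eqref{cmz} nor \eqref{kmn} applies on any $B_R$. The functions $x$ and $\dot x$ are periodic solutions of the linearized system. They are independent, since $\dot x=\lambda x$ would force $\lambda=0$. Thus $\dim\A_x\ge2$, and we treat the case of equality.

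\begin{theorem}\label{res}
Assume that $\dim\A_x=2$ for every nonzero $x\in\So$. Then $\So\setminus\{0\}$ consists of finitely many cones. For each cone fix an element $x_j$, with least period $T_j$, and a basis $z_{j1},z_{j2}$ of $\A_{x_j}$. Suppose that the $T_j$-periodic plane curves
\[
m_j(\theta)=\Big(\int_0^T\big\langle z_{ji}(t+\theta),p_\infty(t,x_j(t+\theta))\big\rangle dt\Big)_{i=1,2}
\]
avoid the origin, and let $w_j$ be their winding numbers over $[0,T_j]$. Then for all large $R$
\begin{equation}\label{resf}
d(I-Q,B_R)=(-1)^nd(\psi,B)+\sum_j\sigma_jw_j,
\end{equation}
where
\[
\sigma_j=\sign\det\big(L_{x_j}-z_{j1}(0)x_j(0)^*-z_{j2}(0)\dot x_j(0)^*\big).
\]
In particular, the $T$-periodic solutions of \eqref{hom} form a bounded set, which is nonempty if the right side of \eqref{resf} is nonzero.
\end{theorem}

\begin{proof}
The map $(s,\theta)\mapsto sS_\theta x_j$ is injective on $(0,\infty)\times\R/T_j\Z$. So the nonzero solutions are regular, and each cone is open in $\So$. There are finitely many cones because $\So\cap\partial B_1$ is compact. We orient them by $(s,\theta)$.

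The kernel of $I-\Omega'_\xi(T_j,x_j(0))$ contains $x_j(0)$ and $\dot x_j(0)$, so $z_{j1}$ and $z_{j2}$ have period $T_j$. By homogeneity, $S_\theta z_{j1}$ and $S_\theta z_{j2}$ form a basis of $\A_{sS_\theta x_j}$ for every $s>0$.

Put $\e=1/R$. A dilation transforms \eqref{hom} on $B_R$ into $\dot x=\psi(x)+\e p(t,x/\e)$ on $W=B_1$, and preserves the degree. By Gronwall's inequality there is $c>0$ such that, for small $\e$, every $T$-periodic function $x\in\partial W$ with $|\dot x-\psi(x)|\le\e b$ satisfies $\min_t|x(t)|\ge c$. Take a continuous $\eta:\R^n\to[0,1]$ that vanishes near $0$ and equals $1$ for $|\xi|\ge c$. Put
\[
\phi(t,\xi,\e)=\eta(\xi)p(t,\xi/\e),\qquad\phi(t,\xi,0)=\eta(\xi)p_\infty(t,\xi).
\]
This $\phi$ satisfies our standing assumptions. By Corollary \ref{cor2} and \eqref{sigma}, $d(I-Q_\e,W)$ is defined and equals the right side of \eqref{resf} for small $\e$. Deforming $\eta$ linearly to $1$ creates no fixed point on $\partial W$, by the choice of $c$.
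\end{proof}

For Hamiltonian systems the winding numbers can be read from scalar functions. Let $n$ be even and let $J$ be the standard symplectic matrix.

\begin{corollary}\label{ham}
Let $\psi=J\nabla H$, where $H$ has a Lipschitz gradient, is positively homogeneous of degree two, and is positive outside the origin. Let $p=p(t)$, and assume that $\dim\A_x=2$ for every nonzero $x\in\So$. Suppose that each function
\[
\Phi_j(\theta)=\int_0^T\langle Jx_j(t+\theta),p(t)\rangle\,dt
\]
has only simple zeros, and let $2\nu_j$ be their number in $[0,T_j)$. Then for large $R$
\begin{equation}\label{hamf}
d(I-Q,B_R)=1-\sum_j(-1)^{\beta(x_j)}\nu_j .
\end{equation}
Hence \eqref{hom} has a $T$-periodic solution whenever $\sum_j(-1)^{\beta(x_j)}\nu_j\ne1$.
\end{corollary}

\begin{proof}
Since $\langle\nabla H(\xi),\xi\rangle=2H(\xi)>0$ and $\det J=1$, we have $d(\psi,B)=1$. The linearized flow is symplectic, so we may take $z_{j1}=-J\dot x_j=\nabla H(x_j)$ and $z_{j2}=Jx_j$. With $\sY=(x_j(0),\dot x_j(0))$, Euler's identity gives $\sZ^*\sY=2H(x_j(0))\,I$. So $\sigma_j=(-1)^{\beta(x_j)}$ by \eqref{sigma2}.

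Finally, $m_j=(-\Phi_j',\Phi_j)$. This curve meets the horizontal axis $2\nu_j$ times in a period, always turning clockwise. Hence $w_j=-\nu_j$.
\end{proof}

At resonance in the plane there is one cone and $\beta=0$. Then \eqref{hamf} is the value $1-\nu$ found by Fabry and Fonda \cite{ff98,ff05}; see \cite{bfs} for related computations for self-adjoint operators with jumping nonlinearities. In the plane, resonance makes all solutions periodic. Corollary \ref{ham} does not require this.

As an example, consider two coupled asymmetric oscillators
\[
\ddot u_i+\mu_+u_i^+-\mu_-u_i^-+\kappa(u_i-u_{3-i})=p_i(t),\qquad i=1,2,
\]
with $\mu_+>\mu_->0$ and $\kappa>0$. Let $T$ be a multiple of $T_1=\pi/\sqrt{\mu_+}+\pi/\sqrt{\mu_-}$, and suppose that $[\mu_-+2\kappa,\mu_++2\kappa]$ contains no number $(2\pi l/T)^2$, $l\in\Z$.

For the unforced system, $v=u_1-u_2$ solves $\ddot v+c(t)v=0$ with $c(t)$ in this interval. Such an equation has no nonzero $T$-periodic solution. So there is a single cone, given by $u_1=u_2=u$, where $u\ne0$ solves $\ddot u+\mu_+u^+-\mu_-u^-=0$. The flow is $C^1$ near it because the zeros of $u$ are simple.

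The linearized system splits into the linearization of the scalar oscillator and an equation of the same type as the one for $v$. Hence $\dim\A_x=2$. Deforming $c(t)$ to a constant in the interval shows that $\beta$ is even. Therefore the forced system has a $T$-periodic solution if the zeros of
\[
\theta\mapsto\int_0^Tu(t+\theta)\big(p_1(t)+p_2(t)\big)dt
\]
are simple and their number in $[0,T_1)$ is different from two.

\end{document}
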